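\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{fact}{Fact}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\Acal{\mathscr{A}}
\newcommand\Fcal{\mathscr{F}}
\newcommand\Ical{\mathscr{I}}
\newcommand\Ucal{\mathscr{U}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand\CH{\mathrm{CH}}
\newcommand\MA{\mathrm{MA}}
\newcommand\PFA{\mathrm{PFA}}
\newcommand\BPFA{\mathrm{BPFA}}
\newcommand\ZFC{\mathrm{ZFC}}

\title[Coloring pairs of reals]{Strong colorings of pairs of reals when the continuum is $\aleph_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
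Erd\H{o}s asked whether the pairs of reals can be colored with three colors so that every uncountable set realizes all three. The Continuum Hypothesis gives such a coloring, while Shelah showed that there may be none if the continuum is large enough. This paper concerns the case $2^{\aleph_0}=\aleph_2$. I prove that the coloring then exists, with $\aleph_1$ colors in place of three, unless $\omega_2$ is a Mahlo cardinal in $L$. With the same proviso, the Continuum Hypothesis is equivalent to $\aleph_2\to[\aleph_1]^2_3$. I also prove that the Proper Forcing Axiom, even in its bounded form, yields such a coloring with $\aleph_0$ colors. The constructions combine walks on $\omega_2$ with long sequences of reals.
\end{abstract}

\maketitle

\section{Introduction}

Much of infinite combinatorics measures what is left of Ramsey's theorem when the homogeneous set is required to be uncountable. On a large enough set, all of it is left.

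\begin{thm}\cite{ER}\label{ER_thm}
Every coloring of the pairs from $(2^{\aleph_0})^+$ with countably many colors is constant on the pairs from some uncountable set.
\end{thm}

On the smallest uncountable set, nothing is left. Write $\kappa\not\to[\aleph_1]^2_\lambda$ if there is a $c:[\kappa]^2\to\lambda$ which takes every value on $[H]^2$ whenever $H\subseteq\kappa$ is uncountable, and $\kappa\to[\aleph_1]^2_\lambda$ otherwise.

\begin{thm}\cite{pairs}\label{Tod_thm}
$\aleph_1\not\to[\aleph_1]^2_{\aleph_1}$.
\end{thm}

This had first been derived from the Continuum Hypothesis ($\CH$) in \cite{EHR}. For some time it was hoped that the Proper Forcing Axiom ($\PFA$) would restore a weak Ramsey theorem for rectangles in $\omega_1$. Moore's solution of the L space problem \cite{Lspace} showed that there too the consequences of $\CH$ are theorems of $\ZFC$.

Between these two cardinals lies the continuum itself. Sierpi\'nski \cite{Sierpinski} proved $2^{\aleph_0}\not\to[\aleph_1]^2_2$. Galvin and Shelah \cite{GS} obtained infinitely many colors, but only on sets of cardinality $2^{\aleph_0}$.

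\begin{problem}
(Erd\H{o}s; 15(a) of \cite{EH})
Is it true that $2^{\aleph_0}\not\to[\aleph_1]^2_3$?
\end{problem}

Shelah \cite{Sh276} used a large cardinal to produce a model of the positive relation $2^{\aleph_0}\to[\aleph_1]^2_3$, in which the continuum is very large. He has recently removed the large cardinal and made the continuum small.

\begin{thm}\cite{Sh1258}\label{Shelah_thm}
Every model of the Generalized Continuum Hypothesis has a c.c.c.\ extension in which $2^{\aleph_0}=\aleph_6$ and $2^{\aleph_0}\to[\aleph_1]^2_3$.
\end{thm}

These results do not reach $2^{\aleph_0}=\aleph_2$, which is the first case not covered by Theorem \ref{Tod_thm} and the one which holds under the strong forcing axioms. In the other direction, the closest results are the following two.

\begin{thm}\cite{cubes}
There is a coloring of the \emph{triples} from $\omega_2$ which takes all of $\aleph_0$ values on every uncountable set.
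\end{thm}

\begin{thm}\cite{TZ}
There is a coloring of the pairs from $\omega_2$ which takes all of $\aleph_0$ values on every set of order type $\omega_1$ which is \emph{stationary} in its supremum.
\end{thm}

Both are proved in $\ZFC$, so by Theorem \ref{ER_thm} neither restriction can be dropped without some use of the failure of $\CH$. The purpose of this paper is to show how that failure can be used.

\begin{thm}\label{square_thm}
If $\square_{\omega_1}$ holds and $\CH$ fails, then $\aleph_2\not\to[\aleph_1]^2_{\aleph_1}$.
\end{thm}

Jensen \cite{Jensen} proved that $\square_{\omega_1}$ holds unless $\omega_2$ is a Mahlo cardinal in $L$. So, in the absence of large cardinals, the answer which $\CH$ gives to Erd\H{o}s's problem remains correct when the continuum is $\aleph_2$.

\begin{cor}\label{Mahlo_cor}
Suppose that $\omega_2$ is not a Mahlo cardinal in $L$.
\begin{enumerate}
\item If $2^{\aleph_0}\leq\aleph_2$, then $2^{\aleph_0}\not\to[\aleph_1]^2_{\aleph_1}$.
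\item Each of $\aleph_2\to[\aleph_1]^2_3$ and $\aleph_2\to[\aleph_1]^2_{\aleph_1}$ is equivalent to $\CH$.
\end{enumerate}
\end{cor}

In particular $\aleph_6$ cannot be replaced by $\aleph_2$ in Theorem \ref{Shelah_thm}. The natural place to look next for the positive relation is $\PFA$, which has large cardinal strength and refutes $\square_{\omega_1}$ \cite{note}. It turns out that already the Bounded Proper Forcing Axiom ($\BPFA$) decides the problem in the same way as $\CH$.

\begin{thm}\label{PFA_thm}
$\BPFA$ implies $2^{\aleph_0}\not\to[\aleph_1]^2_{\aleph_0}$.
\end{thm}

The number of colors here is optimal. Martin's Maximum implies Chang's Conjecture \cite{FMS}, and hence $\aleph_2\to[\aleph_1]^2_{\aleph_1}$. Theorem \ref{PFA_thm} is a consequence of the following result of $\ZFC$, whose terms are defined in Section \ref{walk_section}.

\begin{thm}\label{osc_thm}
Suppose that $(\omega^\omega,<^*)$ contains an increasing sequence of length $\omega_2$, and that there is a nowhere trivial $C$-sequence on $\omega_2$. Then $\aleph_2\not\to[\aleph_1]^2_{\aleph_0}$.
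\end{thm}

Two limitations should be stated. The negative relation is not derived here from $2^{\aleph_0}=\aleph_2$ alone. Also, the colorings are not shown to have the rectangular properties of those in \cite{Lspace}, and no new L space is obtained from them.

The methods owe much to Todor\v{c}evi\'c. Walks come from \cite{pairs}, and the coloring in Section \ref{evade_section} is modeled on his square bracket operation, in which the first difference of two reals selects a finite set of ordinals. Nontrivial $C$-sequences, and the interleaving argument for them in Section \ref{osc_section}, come from \cite[Ch.~8]{walks}; see also \cite{cubes} and \cite{TZ}. The difficulty on $\omega_2$ is that a pair of ordinals has no evident way to locate the place where a countable model cuts the given set. The new device is a closed relation between reals which reflects the order of $\omega_2$. It lets a pair of points detect such a cut even when both points lie above it.

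Sections \ref{walk_section} and \ref{model_section} contain what is needed about walks and elementary submodels. The proof of Theorem \ref{square_thm} divides into two cases, which occupy Sections \ref{guess_section} and \ref{evade_section}. Theorem \ref{osc_thm} is proved in Section \ref{osc_section}, and Theorem \ref{PFA_thm} is deduced from it in Section \ref{PFA_section}.

A coloring of pairs is written $c(x,y)$ with $x<y$. If $r\ne r'$ are sequences, then $\Delta(r,r')$ is the least place where they differ and $r\wedge r'$ is their longest common initial segment. We write $f<^*g$ if $f(n)<g(n)$ for all but finitely many $n$. Inequalities involving sets of ordinals are meant to hold for all of their elements, and $\sup\emptyset=0$. Every uncountable set of ordinals has a subset of order type $\omega_1$, so only sets of that order type will be considered.

\section{Walks from an uncountable set}
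\label{walk_section}

A \emph{$C$-sequence} will be a sequence $\langle C_\gamma:\gamma<\omega_2\rangle$ such that $C_0=\emptyset$, $C_{\gamma+1}=\{\gamma\}$, and for limit $\gamma$ the set $C_\gamma$ is club in $\gamma$ and has order type at most $\omega_1$. Thus $C_\gamma\cap\alpha$ is countable whenever $\alpha<\gamma$. Two opposite kinds of $C$-sequence will be used.

\begin{defn}
A $C$-sequence is \emph{coherent} if $C_\nu=C_\gamma\cap\nu$ whenever $\nu<\gamma$ is a limit point of $C_\gamma$. The principle $\square_{\omega_1}$ asserts that there is a coherent $C$-sequence.
\end{defn}

\begin{defn}
A $C$-sequence is \emph{nowhere trivial} if for every $\delta<\omega_2$ of cofinality $\omega_1$ and every club $D\subseteq\delta$, there is an $\alpha<\delta$ such that $D\cap\alpha$ is not contained in any $C_\gamma$ with $\gamma<\delta$.
\end{defn}

\begin{defn}\cite{pairs}
If $x\leq y<\omega_2$, the \emph{walk} from $y$ to $x$ is given by
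$$\gamma_0(x,y)=y,\qquad \gamma_{l+1}(x,y)=\min(C_{\gamma_l(x,y)}\setminus x),$$
and stops on reaching $x$. If $x<y$, then $\varrho_1(x,y)$ is the largest of the countable ordinals $\otp(C_\gamma\cap x)$, where $\gamma>x$ occurs in this walk.
\end{defn}

All three of our colorings will be analyzed by first putting the given set into the following form.

\begin{fact}\label{frame}
Let $H\subseteq\omega_2$ have order type $\omega_1$ and supremum $\delta$. There are a stationary $S\subseteq\delta$ consisting of limit points of $C_\delta$, a $k<\omega$, a $\beta<\min S$, and $y_\nu\in H$ $(\nu\in S)$ with the following properties, where $\gamma^\nu_l$ denotes $\gamma_l(\nu,y_\nu)$:
\begin{enumerate}
\item $\nu\leq y_\nu<\nu'$ whenever $\nu<\nu'$ are in $S$.
\item $\sup(C_{\gamma^\nu_l}\cap\nu)\leq\beta$ for $l<k$, while $\sup(C_{\gamma^\nu_k}\cap\nu)=\nu$.
\item If $\beta<\alpha<\nu$, then $\gamma_l(\alpha,y_\nu)=\gamma^\nu_l$ for $l\leq k$, and $C_{\gamma^\nu_l}\cap\alpha=C_{\gamma^\nu_l}\cap\nu$ for $l<k$.
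\end{enumerate}
\end{fact}

\begin{proof}
For a limit point $\nu<\delta$ of $C_\delta$ put $y_\nu=\min(H\setminus\nu)$. The walk from $y_\nu$ ends at $\nu$, so there is a least $k_\nu$ such that $C_{\gamma^\nu_{k_\nu}}\cap\nu$ is cofinal in $\nu$. Pick $\beta_\nu\in C_\delta\cap\nu$ which bounds $C_{\gamma_l^\nu}\cap\nu$ for all $l<k_\nu$. Since $C_\delta$ is a closed copy of $\omega_1$, the pressing down lemma makes $k_\nu$ and $\beta_\nu$ constant on a stationary set. Intersecting this set with a club gives (1). Item (3) holds because $C_{\gamma^\nu_l}$ is disjoint from $[\alpha,\nu)$ when $l<k$.
\end{proof}

Call such a system a \emph{frame} for $H$. It remains a frame if $S$ is replaced by a stationary subset. The next fact is immediate from coherence.

\begin{fact}\label{coherent_frame}
If the $C$-sequence is coherent, then $C_{\gamma^\nu_k}\cap\nu=C_\nu=C_\delta\cap\nu$ for all $\nu\in S$. Hence if $\beta<\alpha<\nu$, the walk from $y_\nu$ to $\alpha$ continues after $\gamma^\nu_k$ exactly as the walk from $\delta$ to $\alpha$ continues after $\delta$.
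\end{fact}

\section{Countable models and gaps}
\label{model_section}

Fix a regular $\theta$ such that $H(\aleph_3)\in H(\theta)$. The letter $M$ will denote a countable elementary submodel of $H(\theta)$, and $N$ a countable elementary submodel of $H(\aleph_3)$. Models are always assumed to contain the $C$-sequence and the ordinal $\delta$ of cofinality $\omega_1$ under discussion. Put $\delta_M=\sup(M\cap\delta)$, and define $\delta_N$ likewise. The following are standard.

\begin{fact}\label{model_fact}
\begin{enumerate}
\item If $D\in M$ is cofinal in $\delta$ and has order type $\omega_1$, then $D\cap\delta_M=D\cap M$, and this set has order type $M\cap\omega_1$. In particular $\delta_M$ is a limit point of $C_\delta$.
\item As $M$ ranges over the models containing a given object, the ordinals $\delta_M$ include a club in $\delta$ and the ordinals $M\cap\omega_1$ include a club in $\omega_1$.
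\item A set in $M$ which is not a subset of $M$ is uncountable. A subset of $\delta$ which is in $M$ and has $\delta_M$ as an element is stationary.
\end{enumerate}
\end{fact}

Nontriviality will be used only through the next fact.

\begin{fact}\label{gap}
Suppose that the $C$-sequence is nowhere trivial, that $\gamma<\delta$, and that $C_\gamma\cap\delta_M$ is cofinal in $\delta_M$. For every $a\in M\cap H(\aleph_3)$ and $\alpha<\delta_M$ there is an $N\in M$ such that $a\in N$ and
$$\alpha<\sup(C_\gamma\cap\delta_N)<\delta_N.$$
\end{fact}

\begin{proof}
In $M$, take a continuous $\in$-chain $\langle N_\xi:\xi<\omega_1\rangle$ of models containing $a$, such that $\delta_{N_0}$ is above some element of $C_\gamma$ greater than $\alpha$. Then $D=\{\delta_{N_\xi}:\xi<\omega_1\}$ is a club in $\delta$. If $D\cap\delta_M\subseteq C_\gamma$, then by elementarity every proper initial segment of $D$ is contained in some $C_{\gamma'}$ with $\gamma'<\delta$, contrary to the hypothesis. So $\delta_{N_\xi}\notin C_\gamma$ for some $\xi\in M$. Since $C_\gamma$ is closed, $N=N_\xi$ works.
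\end{proof}

\section{A coloring which guesses perfect trees}
\label{guess_section}

In this section and the next, fix a coherent $C$-sequence.

\begin{defn}
A \emph{slalom} is a sequence $\varphi$ of finite subsets of $\omega$ such that $|\varphi(n)|\leq n$ for all $n$ and $|\varphi(n)|/n\to0$. A function $r\in\omega^\omega$ \emph{evades} $\varphi$ if $r(n)\notin\varphi(n)$ for all but finitely many $n$.
\end{defn}

The proof of Theorem \ref{square_thm} divides according to the truth of the following statement.
\begin{itemize}
\item[$(*)$] There are slaloms $\varphi_\xi$ $(\xi<\omega_1)$ such that no function evades all of them.
\end{itemize}
By \cite{Bart}, this says that there is a nonmeager set of size $\aleph_1$, but that equivalence will not be needed. Here we assume $(*)$. The counting device in the next lemma is familiar from \cite{Bart}; see \cite{Guzman} for a related use of the same hypothesis on $\omega_1$.

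\begin{lem}\label{node_lem}
Assume $(*)$. There are functions $d_i:2^{<\omega}\to\omega_1$ $(i<\omega_1)$ with the following property. If $K\subseteq2^{<\omega}$ is a perfect tree and $\varepsilon<\omega_1$, then for all sufficiently large $i$, every branch of $K$ passes through a splitting node $\tau$ of $K$ with $d_i(\tau)=\varepsilon$.
\end{lem}

\begin{proof}
By coding, regard the elements of each $\varphi_\xi(n)$ as finite subsets of $2^{<\omega}$. It suffices to define $d_i$ for infinite $i$. Enumerate $i\times i$ as $(\xi_m,\varepsilon_m)$ $(m<\omega)$. A \emph{request} is a triple $(n,m,F)$ with $m\leq n$ and $F\in\varphi_{\xi_m}(n)$. Well order the requests so that smaller first coordinates come first. Then $(n,m,F)$ has fewer than $(n+1)^3$ predecessors.

By recursion on its length, let a node $\tau$ \emph{serve} the least request $(n,m,F)$ such that $\tau\in F$ and no proper initial segment of $\tau$ serves that request. In this case put $d_i(\tau)=\varepsilon_m$. If there is no such request, put $d_i(\tau)=0$.

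Given $K$ and $\varepsilon$, let $g(n)$ be the set of splitting nodes of $K$ which have fewer than $(n+1)^3$ splitting nodes strictly below them. This set is finite, and each branch of $K$ passes through exactly $(n+1)^3$ of its elements. Choose $\xi$ such that $g$ does not evade $\varphi_\xi$, and let $i>\xi,\varepsilon$ be infinite. Let $(\xi,\varepsilon)=(\xi_m,\varepsilon_m)$ and choose $n\geq m$ with $g(n)\in\varphi_\xi(n)$. Then $(n,m,g(n))$ is a request.

If no node on some branch of $K$ served this request, then the $(n+1)^3$ nodes of $g(n)$ on that branch would serve distinct earlier requests. That is impossible. So each branch has a node $\tau$ which serves it, and then $\tau\in g(n)$ and $d_i(\tau)=\varepsilon$.
\end{proof}

\begin{lem}\label{end_lem}
Every $H\subseteq\omega_2$ of order type $\omega_1$ has an uncountable subset $H'$ with a countable-to-one function $i:H'\to\omega_1$ such that either $\varrho_1(x,y)=i(x)$ for all $x<y$ in $H'$, or $\varrho_1(x,y)=i(y)$ for all $x<y$ in $H'$.
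\end{lem}

\begin{proof}
Fix a frame for $H$ and let $\zeta_\nu$ be the supremum of $\otp(C_{\gamma^\nu_l}\cap\nu)$ for $l<k$. By Facts \ref{frame} and \ref{coherent_frame},
$$\varrho_1(x,y_\nu)=\max\big(\zeta_\nu,\varrho_1(x,\delta)\big)\qquad\text{whenever }\beta<x<\nu.$$

If $\zeta_\nu<\otp(C_\delta\cap\nu)$ for stationarily many $\nu\in S$, shrink $S$ so that $\zeta_\nu$ has a constant value $\zeta$, and put $i(x)=\max(\zeta,\varrho_1(x,\delta))$.

Otherwise, note that for club many $\nu$ we have $\varrho_1(x,\delta)<\otp(C_\delta\cap\nu)$ for all $x\in H\cap\nu$. Shrink $S$ so that this holds and $\zeta_\nu\geq\otp(C_\delta\cap\nu)$ for all $\nu\in S$, and put $i(y_\nu)=\zeta_\nu$.

In both cases let $H'=\{y_\nu:\nu\in S\}$. Since $i(y_\nu)\geq\otp(C_\delta\cap\nu)$, the function $i$ is countable-to-one.
\end{proof}

\begin{thm}\label{case1}
If $\square_{\omega_1}$ and $(*)$ hold and $\CH$ fails, then $\aleph_2\not\to[\aleph_1]^2_{\aleph_1}$.
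\end{thm}

\begin{proof}
Fix distinct $r_x\in2^\omega$ $(x<\omega_2)$ and put
$$c(x,y)=d_{\varrho_1(x,y)}(r_x\wedge r_y).$$
Let $H$ and $\varepsilon<\omega_1$ be given, and take $H'$ and $i$ from Lemma \ref{end_lem}. Let $K$ be the set of $s\in2^{<\omega}$ which are extended by $r_x$ for uncountably many $x\in H'$. Then $K$ is a perfect tree, and all but countably many $z\in H'$ satisfy the following conditions:
\begin{enumerate}
\item $r_z$ is a branch of $K$.
\item $i(z)$ is large enough for Lemma \ref{node_lem} to apply to $K$ and $\varepsilon$.
\item Each $s\in K$ is extended by $r_w$ for some $w\in H'$ below $z$, and also for some $w\in H'$ above $z$.
\end{enumerate}
Fix such a $z$, and a splitting node $\tau\subseteq r_z$ of $K$ with $d_{i(z)}(\tau)=\varepsilon$. By (3) there are $w<z<w'$ in $H'$ with $r_w\wedge r_z=r_z\wedge r_{w'}=\tau$. One of $\varrho_1(w,z)$ and $\varrho_1(z,w')$ equals $i(z)$, and the corresponding pair has color $\varepsilon$.
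\end{proof}

\section{A coloring which detects a cut from above}
\label{evade_section}

Now suppose that $(*)$ fails, so that any $\aleph_1$ slaloms are evaded by a single function. Write $\varphi\subseteq^*\psi$ if $\varphi(n)\subseteq\psi(n)$ for all but finitely many $n$.

\begin{fact}\label{directed}
Any countable set of slaloms has a $\subseteq^*$-upper bound which is a slalom.
\end{fact}

\begin{proof}
Given $\psi_j$ $(j<\omega)$, choose $n_1<n_2<\cdots$ so that $\sum_{j<p}|\psi_j(n)|\leq n/p$ for $n\geq n_p$. Put $\psi(n)=\bigcup_{j<p}\psi_j(n)$ if $n_p\leq n<n_{p+1}$, and $\psi(n)=\emptyset$ if $n<n_1$.
\end{proof}

For $r\in\omega^\omega$, let $\hat r$ be the slalom with $\hat r(n)=\{r(n)\}$ for $n>0$. Fix injections $e_\eta:\eta\to\omega_1$ $(\eta<\omega_2)$. When $C_\alpha$ is countable, define a countable subset of $\alpha$ by
$$D_\alpha=\bigcup_{\eta\in C_\alpha}\{z<\eta:e_\eta(z)<\otp(C_\alpha)\}.$$
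By recursion on $\alpha<\omega_2$, choose a slalom $\varphi_\alpha$ and then an $r_\alpha\in\omega^\omega$ so that:
\begin{enumerate}
\item[(a)] If $C_\alpha$ is countable, then $\varphi_\eta\subseteq^*\varphi_\alpha$ for all $\eta\in C_\alpha$.
\item[(b)] If $C_\alpha$ is countable, then $\hat r_z\subseteq^*\varphi_\alpha$ for all $z\in D_\alpha$.
\item[(c)] $r_\alpha$ evades $\varphi_\eta$ for all $\eta\leq\alpha$, and evades $\hat r_z$ for all $z<\alpha$.
\end{enumerate}
Fact \ref{directed} provides $\varphi_\alpha$, and the failure of $(*)$ provides $r_\alpha$. By (c), the $r_\alpha$ are distinct. Say that $y$ \emph{evades $\lambda$ from $t$ on} if $r_y(n)\notin\varphi_\lambda(n)$ for all $n\geq t$.

For $x<\gamma$, let $\Lambda(x,\gamma)$ be the set of limit points of $C_\gamma$ which are at most $x$. This set is countable, and it has a largest element unless it is empty. If $\lambda<\lambda'$ belong to it, then $C_{\lambda'}=C_\gamma\cap\lambda'$ is countable and contains $\lambda$, so $\varphi_\lambda\subseteq^*\varphi_{\lambda'}$.

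For each nonempty set $\Lambda$ of this form fix an enumeration, of length at most $\omega$, which begins with $\max\Lambda$. The enumeration is to depend only on the set $\Lambda$.

\begin{defn}
$F_t(\Lambda)$ is the set of terms of the longest initial segment of the enumeration which has at most $t+1$ terms and satisfies $\varphi_\lambda(n)\subseteq\varphi_{\lambda'}(n)$ for all $n\geq t$ and all terms $\lambda<\lambda'$. Put $F_t(\emptyset)=\emptyset$.
\end{defn}

The following is immediate from the definition.

\begin{fact}\label{F_fact}
Let $\Lambda$ be nonempty. Then $\max\Lambda\in F_t(\Lambda)$ for all $t$, and each element of $\Lambda$ is in $F_t(\Lambda)$ for all large $t$. If $y$ evades some $\lambda\in F_t(\Lambda)$ from $t$ on, then it evades every smaller element of $F_t(\Lambda)$ from $t$ on.
\end{fact}

Fix $h:\omega_1\to\omega_1$ such that the preimage of every point is stationary.

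\begin{defn}
Let $x<y<\omega_2$ and $t=\Delta(r_x,r_y)$. Find the first $\gamma>x$ in the walk from $y$ to $x$ for which $F_t(\Lambda(x,\gamma))$ has an element which $y$ does not evade from $t$ on. Let $\lambda$ be the least such element, and put
$$c(x,y)=h\big(\otp(C_\lambda)\big).$$
If there is no such $\gamma$, put $c(x,y)=0$.
\end{defn}

\begin{thm}\label{case2}
If $\square_{\omega_1}$ holds and $(*)$ fails, then $c$ takes every value in $\omega_1$ on every uncountable subset of $\omega_2$.
\end{thm}

\begin{proof}
Let $H$ and $\varepsilon<\omega_1$ be given, and fix a frame for $H$. By (c), we can shrink $S$ and find an $n_0$ so that $y_\nu$ evades $\max\Lambda(\beta,\gamma^\nu_l)$ from $n_0$ on, whenever $\nu\in S$, $l<k$, and this set is nonempty. Put $H'=\{y_\nu:\nu\in S\}$.

\begin{claim}\label{step_claim}
Suppose that $x<y$ are in $H'$ and $t=\Delta(r_x,r_y)\geq n_0$. If $\lambda$ is the least element of $F_t(\Lambda(x,\delta))$ which $y$ does not evade from $t$ on, then $c(x,y)=h(\otp(C_\lambda))$.
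\end{claim}

\begin{proof}
Let $y=y_\nu$, so that $\beta<x<\nu$. The walk from $y$ to $x$ begins with $\gamma^\nu_0,\dots,\gamma^\nu_k$. If $l<k$, then $\Lambda(x,\gamma^\nu_l)=\Lambda(\beta,\gamma^\nu_l)$, so by Fact \ref{F_fact}, $y$ evades every element of $F_t(\Lambda(x,\gamma_l^\nu))$ from $t$ on. By Fact \ref{coherent_frame}, $\Lambda(x,\gamma^\nu_k)=\Lambda(x,\delta)$.
\end{proof}

Choose a model $M$ which contains $H'$ and the sequences $\langle e_\alpha\rangle$, $\langle\varphi_\alpha\rangle$, $\langle r_\alpha\rangle$, and which satisfies $h(M\cap\omega_1)=\varepsilon$. Put $\lambda=\delta_M$. By coherence and Fact \ref{model_fact},
$$C_\lambda=C_\delta\cap M\qquad\text{and}\qquad\otp(C_\lambda)=M\cap\omega_1.$$
Also $M\cap\delta\subseteq D_\lambda$. Indeed, if $z\in M\cap\delta$, then there is an $\eta>z$ in $C_\delta\cap M$, and $e_\eta(z)\in M$. It suffices to find a pair to which Claim \ref{step_claim} applies with this $\lambda$.

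By (c), there is an $n_1\geq n_0$ such that
$$A=\{x\in H'\setminus\lambda:x\text{ evades }\lambda\text{ from }n_1\text{ on}\}$$
is uncountable. Pick $x\in A$ such that $r_x$ is an accumulation point of $\{r_{x'}:x'\in A\}$. Since $\lambda\in\Lambda(x,\delta)$, we can pick $x'\ne x$ in $A$ with $t=\Delta(r_x,r_{x'})$ so large that $t\geq n_1$ and $\lambda\in F_t(\Lambda(x,\delta))$. Put
$$\sigma=F_t(\Lambda(x,\delta))\cap\lambda.$$
This is a finite subset of $C_\lambda$, and hence an element of $M$.

Let $B$ be the set of all $y\in H'$ such that $r_y\restriction(t+1)=r_{x'}\restriction(t+1)$ and $y$ evades every element of $\sigma$ from $t$ on. Then $B\in M$. By Fact \ref{F_fact}, $x'\in B$. Since $x'\notin M$, the set $B$ is uncountable.

By elementarity there is a $z\in B\cap M$ such that every neighborhood of $r_z$ contains $r_y$ for uncountably many $y\in B$. Since $z\in D_\lambda$, condition (b) gives an $n\geq t$ with $r_z(n)\in\varphi_\lambda(n)$. Choose $y\in B$ above $x$ with $r_y(n)=r_z(n)$.

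Now $\Delta(r_x,r_y)=t$. From $t$ on, $y$ evades every element of $\sigma$ but does not evade $\lambda$. By Claim \ref{step_claim}, $c(x,y)=h(M\cap\omega_1)=\varepsilon$.
\end{proof}

Theorems \ref{case1} and \ref{case2} together give Theorem \ref{square_thm}. The first part of Corollary \ref{Mahlo_cor} follows, using Theorem \ref{Tod_thm} when $\CH$ holds. For the second part, $\CH$ implies $\aleph_2\to[\aleph_1]^2_3$ by Theorem \ref{ER_thm}. This implies $\aleph_2\to[\aleph_1]^2_{\aleph_1}$, as one sees by merging colors, and that in turn implies $\CH$ by Theorem \ref{square_thm}.

\section{Oscillations of a nowhere trivial $C$-sequence}
\label{osc_section}

This section is devoted to Theorem \ref{osc_thm}. Fix a nowhere trivial $C$-sequence and a $<^*$-increasing sequence $\langle f_\alpha:\alpha<\omega_2\rangle$. Write $\alpha\leq_t\alpha'$ if $f_\alpha(n)\leq f_{\alpha'}(n)$ for all $n\geq t$. Each $\leq_t$ is transitive, and these relations increase with $t$. If $\alpha\leq\alpha'$, then $\alpha\leq_t\alpha'$ for all large $t$.

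The coloring counts, from the top down, the alternations between a set $C_\gamma$ reached from $y$ and a set $C_{\gamma'}$ reached from $x$. The relation $\leq_t$ is used once to select these sets and once to stop the count.

\begin{defn}
Let $x<y<\omega_2$ and $t=\Delta(f_x,f_y)$. Let $l$ be least such that $\gamma=\gamma_l(x,y)$ satisfies $\sup(C_\gamma\cap x)\not\leq_t x$. Put
$$\lambda_0=\sup(C_\gamma\cap x),\qquad\gamma'=\gamma_l(\lambda_0,x),$$
$$\mu_i=\sup(C_{\gamma'}\cap\lambda_i),\qquad\lambda_{i+1}=\sup(C_\gamma\cap\mu_i).$$
Let $o(x,y)$ be the least $i$ such that $\mu_i\leq_t y$. If any of these objects does not exist, put $o(x,y)=0$.
\end{defn}

\begin{thm}
If $H\subseteq\omega_2$ has order type $\omega_1$ and $j<\omega$, then $o(x,y)=j$ for some $x<y$ in $H$.
\end{thm}

\begin{proof}
Fix a frame for $H$ and write $C^\nu$ for $C_{\gamma^\nu_k}$. By shrinking $S$, we may assume that for some $n_0$,
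\begin{equation}\label{n0}
\sup(C_{\gamma^\nu_l}\cap\nu)\leq_{n_0}\beta\leq_{n_0}y_\nu\qquad(\nu\in S,\ l<k).
\end{equation}
All models below are to contain the frame and $\langle f_\alpha:\alpha<\omega_2\rangle$. Observe that Fact \ref{gap} applies to $M$ and $C^\nu$ whenever $\nu=\delta_M\in S$.

The first task is to choose $t$. Take an $M$ with $\delta_M\in S$. Fact \ref{gap} gives an $N_0\in M$ and a $\beta_0\in N_0\cap\delta$ above $\beta$ such that $C^{\delta_M}$ is disjoint from $[\beta_0,\delta_{N_0})$. For $n_1\geq n_0$, consider the set $S_1$ of all $\nu\in S$ above $\delta_{N_0}$ such that
\begin{equation}\label{n1}
C^\nu\cap[\beta_0,\delta_{N_0})=\emptyset
\quad\text{and}\quad
\sup(C^\nu\cap\beta_0)\leq_{n_1}\beta_0\leq_{n_1}y_\nu.
\end{equation}
Fix $n_1$ so large that $\delta_M\in S_1$. Since $S_1\in M$, it is stationary.

For $s\in\omega^{<\omega}$ put $S_1[s]=\{\nu\in S_1:s\subseteq f_{y_\nu}\}$. After all nonstationary sets of this form are removed, uncountably many elements of $S_1$ remain, and two of the corresponding functions agree below $n_1$. So there are $t\geq n_1$ and $s,s'\in\omega^{t+1}$ such that $\Delta(s,s')=t$ and both $S_1[s]$ and $S_1[s']$ are stationary. Choose models $M^*$ and $M'$ containing $N_0$ with
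$$\nu^*=\delta_{M^*}\in S_1[s],\qquad\nu'=\delta_{M'}\in S_1[s'].$$
We will take $y=y_{\nu'}$. The point $x$ will be a copy of $y_{\nu^*}$ inside $M'$.

By $j$ applications of Fact \ref{gap} in $M^*$, extend $N_0$ to a chain $N_0\in N_1\in\dots\in N_j$ in $M^*$ such that
$$\delta_{N_{i-1}}<\sup(C^{\nu^*}\cap\delta_{N_i})<\delta_{N_i}\qquad(1\leq i\leq j).$$
Fix $n_2\geq t$ such that $\delta_{N_{i-1}}\leq_{n_2}\sup(C^{\nu^*}\cap\delta_{N_i})$ for all these $i$.

Call a sequence of closed intervals $\beta_0<I_1<\dots<I_{j+1}<\delta$ \emph{good} if there is a $\nu\in S$ such that:
\begin{enumerate}
\item[(i)] $\nu\in I_{j+1}$, $y_\nu=\max I_{j+1}$, and $s\subseteq f_{y_\nu}$.
\item[(ii)] $C^\nu\setminus\beta_0\subseteq I_1\cup\dots\cup I_{j+1}$ and $\sup(C^\nu\cap\beta_0)\leq_{n_1}\beta_0$.
\item[(iii)] If $1\leq i\leq j$, then $C^\nu$ meets $I_i$ and $\min I_i\leq_{n_2}\max(C^\nu\cap I_i)$.
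\end{enumerate}
By downward recursion on its length, call a shorter sequence of intervals \emph{good} if for every $\alpha<\delta$ it can be extended to a good sequence by appending one interval above $\alpha$. The set of good sequences is defined from parameters in $N_0$, so it belongs to $N_0$.

\begin{claim}
The empty sequence is good.
\end{claim}

\begin{proof}
For $1\leq i\leq j$ pick $\beta_i\in N_i\cap\delta$ above $C^{\nu^*}\cap\delta_{N_i}$, and put $I_i=[\delta_{N_{i-1}},\beta_i]$. Put $I_{j+1}=[\delta_{N_j},y_{\nu^*}]$. By (\ref{n1}) and the choice of $n_2$, the ordinal $\nu^*$ witnesses that $\langle I_1,\dots,I_{j+1}\rangle$ is good.

Suppose that $0\leq i\leq j$ and that $\langle I_1,\dots,I_{i+1}\rangle$ is good. The sequence $\langle I_1,\dots,I_i\rangle$ is in $N_i$. If it were not good, some $\alpha\in N_i\cap\delta$ would witness this, contrary to $\min I_{i+1}=\delta_{N_i}$. The claim follows by downward induction.
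\end{proof}

The next claim places a good sequence into gaps of $C^{\nu'}$.

\begin{claim}\label{place_claim}
There are a good sequence $\langle J_1,\dots,J_{j+1}\rangle$ and ordinals $\eta_i$ with
$$\beta_0<\eta_1<J_1<\eta_2<J_2<\dots<\eta_{j+1}<J_{j+1}<\nu'$$
such that:
\begin{enumerate}
\item[(A)] $\sup(C^{\nu'}\cap\alpha)=\eta_i$ for all $\alpha\in J_i$.
\item[(B)] If $i\leq j$, then $\min J_i\not\leq_{n_2}y$.
\item[(C)] $\eta_{j+1}\not\leq_t\max J_{j+1}$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose that a good sequence $\langle J_1,\dots,J_{i-1}\rangle\in M'$ has been chosen. Put $\alpha=\max J_{i-1}$, or $\alpha=\beta_0$ if $i=1$. Call a set of intervals \emph{unbounded} if their minima are unbounded in $\delta$. The set $\Ical$ of all $J$ such that $\langle J_1,\dots,J_{i-1},J\rangle$ is good is unbounded and belongs to $M'$.

First let $i\leq j$. For $m,v<\omega$ put
$$\Ical_{m,v}=\{J\in\Ical:f_{\min J}(m)=v\}.$$
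Since $\delta$ has uncountable cofinality, there is a $J^*\in\Ical$ above $y$ such that every $\Ical_{m,v}$ containing $J^*$ is unbounded. Choose $m\geq n_2$ such that $v=f_{\min J^*}(m)>f_y(m)$. By Fact \ref{gap} there is an $N\in M'$ containing $\Ical_{m,v}$ such that $\eta_i=\sup(C^{\nu'}\cap\delta_N)$ lies strictly between $\alpha$ and $\delta_N$. By elementarity there is a $J_i\in\Ical_{m,v}\cap N$ above $\eta_i$. Since $J_i<\delta_N$, conditions (A) and (B) hold.

Now let $i=j+1$. This time put
$$\Ical_{m,v}=\{J\in\Ical:f_{\max J}(m)=v\},$$
and choose $J^*\in\Ical\cap M'$ such that every $\Ical_{m,v}$ containing $J^*$ is unbounded. By Fact \ref{gap} there is an $N\in M'$ containing $\Ical$ such that $\eta_i=\sup(C^{\nu'}\cap\delta_N)$ is above both $\alpha$ and $J^*$, and is below $\delta_N$. Choose $m\geq t$ such that $v=f_{\max J^*}(m)<f_{\eta_i}(m)$. Any $J_i\in\Ical_{m,v}\cap N$ above $\eta_i$ satisfies (A) and (C).
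\end{proof}

Let $\nu$ witness that $\langle J_1,\dots,J_{j+1}\rangle$ is good, and put $x=y_\nu=\max J_{j+1}$. Then $\beta<x<\nu'\leq y$ and $\Delta(f_x,f_y)=t$. It remains to compute $o(x,y)$.

The walk from $y$ to $x$ begins with $\gamma^{\nu'}_0,\dots,\gamma^{\nu'}_k$. If $l<k$, then Fact \ref{frame} and (\ref{n0}) give
$$\sup(C_{\gamma^{\nu'}_l}\cap x)\leq_t\beta\leq_t x.$$
On the other hand, $\sup(C^{\nu'}\cap x)=\eta_{j+1}\not\leq_t x$. So the definition of $o$ selects $l=k$, $C_\gamma=C^{\nu'}$, and $\lambda_0=\eta_{j+1}$. Since $\beta<\lambda_0<\nu$, Fact \ref{frame} also gives $C_{\gamma'}=C^\nu$.

By (ii), (iii), and (A), it follows inductively that for $i<j$,
$$\mu_i=\max(C^\nu\cap J_{j-i})\qquad\text{and}\qquad\lambda_{i+1}=\eta_{j-i}.$$
For these $i$ we have $\min J_{j-i}\leq_{n_2}\mu_i$. Since $t\leq n_2$, condition (B) rules out $\mu_i\leq_t y$. Finally $\lambda_j=\eta_1$, so by (ii) and (\ref{n1}),
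$$\mu_j=\sup(C^\nu\cap\beta_0)\leq_t\beta_0\leq_t y.$$
Therefore $o(x,y)=j$.
\end{proof}

\section{Almost disjoint clubs and the Proper Forcing Axiom}
\label{PFA_section}

Moore \cite{SMR} proved that $\BPFA$ implies $2^{\aleph_0}=\aleph_2$. The axiom also implies $\MA_{\aleph_1}$, so that any $\aleph_1$ elements of $\omega^\omega$ have a $<^*$-upper bound and there is an increasing sequence of length $\omega_2$. To deduce Theorem \ref{PFA_thm} from Theorem \ref{osc_thm}, it is therefore enough to construct a nowhere trivial $C$-sequence. For this we only need the consequence of $\BPFA$ that any $\aleph_1$ dense subsets of a proper poset of size $\aleph_1$ are met by a filter.

In the next two lemmas, $\Acal$ is a family of at most $\aleph_1$ countable subsets of $\omega_1$, any two of which have finite intersection.

\begin{lem}\label{miss_lem}
Let $\Fcal\subseteq[\omega_1]^n$ be uncountable and pairwise disjoint, and let $m<\omega$. There is a countable $\Fcal'\subseteq\Fcal$ such that the union of any $m$ elements of $\Acal$ is disjoint from some element of $\Fcal'$.
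\end{lem}

\begin{proof}
We choose countably infinite sets $\Fcal_0,\dots,\Fcal_m\subseteq\Fcal$ in turn. Given $\Fcal_j$, fix a nonprincipal ultrafilter $\Ucal_j$ on it, and let $\Acal_j$ consist of those $A\in\Acal$ which meet $\Ucal_j$-almost every $a\in\Fcal_j$. For each $A\in\Acal_j$ there is an $l<n$ such that $A$ contains the $l$-th element of $\Ucal_j$-almost every $a$. Two sets with the same $l$ have infinite intersection, so $|\Acal_j|\leq n$.

We can therefore choose each $\Fcal_j$ so that its elements are disjoint from all sets in $\bigcup_{i<j}\Acal_i$. Then $\Acal_0,\dots,\Acal_m$ are pairwise disjoint. A finite subfamily of $\Acal$ whose union meets every element of $\Fcal'=\bigcup_{j\leq m}\Fcal_j$ must intersect each $\Acal_j$, and so it has more than $m$ elements.
\end{proof}

\begin{lem}\label{club_lem}
($\BPFA$) There is a club $E\subseteq\omega_1$ which has finite intersection with every element of $\Acal$.
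\end{lem}

\begin{proof}
We use a variant of Baumgartner's forcing to add a club with finite conditions \cite{Baum}. A condition is a triple $p=(E_p,O_p,\Acal_p)$, where $E_p\subseteq\omega_1$ and $\Acal_p\subseteq\Acal$ are finite, and $O_p$ is a finite set of intervals $(\alpha,\alpha']\subseteq\omega_1$ disjoint from $E_p$. Put $q\leq p$ if each coordinate of $q$ contains the corresponding coordinate of $p$, and $E_q\setminus E_p$ is disjoint from $\bigcup\Acal_p$. This poset has size $\aleph_1$.

For each $A\in\Acal$ it is dense to have $A\in\Acal_p$. For each limit $\xi<\omega_1$ it is dense that $E_p$ has an element above $\xi$, and dense that $\xi\in E_p\cup\bigcup O_p$. If a filter $G$ meets these dense sets, then $E=\bigcup_{p\in G}E_p$ is as required. So it remains to check properness.

Let $M$ be a countable elementary submodel of $H(\theta)$ which contains $\Acal$ and a condition $p$, and put $\xi=M\cap\omega_1$. Adding $\xi$ to $E_p$ gives a condition $q\leq p$. To see that $q$ is $M$-generic, let $D\in M$ be dense and let $r\leq q$ be in $D$. Since $\xi\in E_r$, every interval in $O_r\setminus M$ lies above $\xi$. The condition
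$$\bar r=(E_r\cap\xi,\ O_r\cap M,\ \Acal_r\cap M)$$
is in $M$, and $r\leq\bar r$ because every element of $\Acal\cap M$ is contained in $\xi$.

Put $n=|E_r\setminus\xi|$. By elementarity, for every $\alpha<\omega_1$ there is a $w\leq\bar r$ in $D$ such that $E_w\setminus E_{\bar r}$ has size $n$ and lies above $\alpha$. So $M$ contains an uncountable pairwise disjoint family $\Fcal$ of sets of this form. Apply Lemma \ref{miss_lem} inside $M$ with $m=|\Acal_r|$. The resulting $\Fcal'$ is a subset of $M$. Hence there is a $w\leq\bar r$ in $D\cap M$ such that $E_w\setminus E_{\bar r}$ is disjoint from $\bigcup\Acal_r$.

The set $E_w$, the intervals in $O_w$, and the sets in $\Acal_w$ are all contained in $\xi$. It follows that the coordinatewise union of $w$ and $r$ is a condition extending both.
\end{proof}

\begin{thm}
($\BPFA$) There is a nowhere trivial $C$-sequence on $\omega_2$.
\end{thm}

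\begin{proof}
If $\gamma$ has cofinality $\omega$, let $C_\gamma$ have order type $\omega$. For $\gamma$ of cofinality $\omega_1$, choose the sets $C_\gamma$ recursively so that any two have finite intersection. At stage $\gamma$, fix an increasing, continuous, cofinal $d:\omega_1\to\gamma$. Let $\Acal$ consist of the sets $d^{-1}(C_{\gamma'})$ for $\gamma'<\gamma$ of cofinality $\omega_1$, and let $C_\gamma$ be the image under $d$ of the club given by Lemma \ref{club_lem}.

Suppose that $\delta$ has cofinality $\omega_1$, that $D\subseteq\delta$ is club, and that every proper initial segment of $D$ is contained in some $C_\gamma$ with $\gamma<\delta$. Take such a $\gamma$ for an initial segment of order type greater than $\omega$. Then take such a $\gamma'$ for an initial segment which has an element above $\gamma$. The ordinals $\gamma$ and $\gamma'$ are distinct, both have cofinality $\omega_1$, and $C_\gamma\cap C_{\gamma'}$ is infinite. This is a contradiction.
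\end{proof}

This completes the proof of Theorem \ref{PFA_thm}. The following questions are not settled by these arguments.

\begin{question}
Does $\MA_{\aleph_1}$ imply $\aleph_2\not\to[\aleph_1]^2_3$?
\end{question}

Each of the three proofs chooses $x$ and $y$ with reals which are close together. This is not possible if they must come from two prescribed sets, as they must in the construction of an L space in \cite{Lspace}.

\begin{question}
Does $\PFA$ imply that there is a regular hereditarily Lindel\"of space of density $\aleph_2$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bart}
T.~Bartoszy\'nski, \emph{Combinatorial aspects of measure and category}, Fund. Math. 127 (1987).

\bibitem{Baum}
J.~E. Baumgartner, \emph{Applications of the proper forcing axiom}, in: Handbook of Set-Theoretic Topology, North-Holland, 1984.

\bibitem{EH}
P.~Erd\H{o}s and A.~Hajnal, \emph{Unsolved problems in set theory}, in: Axiomatic Set Theory, Proc. Sympos. Pure Math. 13, Part I, Amer. Math. Soc., 1971.

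\bibitem{EHR}
P.~Erd\H{o}s, A.~Hajnal, and R.~Rado, \emph{Partition relations for cardinal numbers}, Acta Math. Acad. Sci. Hungar. 16 (1965).

\bibitem{ER}
P.~Erd\H{o}s and R.~Rado, \emph{A partition calculus in set theory}, Bull. Amer. Math. Soc. 62 (1956).

\bibitem{FMS}
M.~Foreman, M.~Magidor, and S.~Shelah, \emph{Martin's Maximum, saturated ideals, and nonregular ultrafilters. I}, Ann. of Math. 127 (1988).

\bibitem{GS}
F.~Galvin and S.~Shelah, \emph{Some counterexamples in the partition calculus}, J. Combin. Theory Ser. A 15 (1973).

\bibitem{Guzman}
O.~Guzm\'an, \emph{The onto mapping of Sierpinski and nonmeager sets}, J. Symb. Log. 82 (2017).

\bibitem{Jensen}
R.~B. Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic 4 (1972).

\bibitem{SMR}
J.~T. Moore, \emph{Set mapping reflection}, J. Math. Log. 5 (2005).

\bibitem{Lspace}
J.~T. Moore, \emph{A solution to the L space problem}, J. Amer. Math. Soc. 19 (2006).

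\bibitem{Sh276}
S.~Shelah, \emph{Was Sierpi\'nski right? I}, Israel J. Math. 62 (1988).

\bibitem{Sh1258}
S.~Shelah, \emph{Consistency of square bracket partition relation}, arXiv:2601.02923 (2026).

\bibitem{Sierpinski}
W.~Sierpi\'nski, \emph{Sur un probl\`eme de la th\'eorie des relations}, Ann. Scuola Norm. Sup. Pisa 2 (1933).

\bibitem{note}
S.~Todor\v{c}evi\'c, \emph{A note on the proper forcing axiom}, in: Axiomatic Set Theory, Contemp. Math. 31, Amer. Math. Soc., 1984.

\bibitem{pairs}
S.~Todor\v{c}evi\'c, \emph{Partitioning pairs of countable ordinals}, Acta Math. 159 (1987).

\bibitem{cubes}
S.~Todor\v{c}evi\'c, \emph{Some partitions of three-dimensional combinatorial cubes}, J. Combin. Theory Ser. A 68 (1994).

\bibitem{walks}
S.~Todor\v{c}evi\'c, \emph{Walks on Ordinals and Their Characteristics}, Progr. Math. 263, Birkh\"auser, 2007.

\bibitem{TZ}
S.~Todor\v{c}evi\'c and J.~Zhang, \emph{Strong colorings based on oscillations}, arXiv:2606.05790 (2026).

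\end{thebibliography}

\end{document}
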